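\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\sea}{\mathfrak{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\nf}[1]{\mathrel{\perp_{#1}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SCF}{\mathrm{SCF}}
\newcommand{\rest}{\upharpoonright}
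\renewcommand{\phi}{\varphi}

\title{Saturated Borel models of stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uncountable Borel models are usually generated by indiscernibles. Among stable theories, this method gives $\aleph_1$-saturated models only in the $\omega$-stable case. We give a construction that does not even need superstability. It produces a saturated Borel model of size continuum for the randomization of every countable stable theory, for every complete theory of modules over a countable ring, for separably closed fields, for monadically stable theories, and for the Shelah--Spencer graphs. In particular, if $\aleph_1<\cont<2^{\aleph_1}$, then a countable theory is stable if and only if its randomization has a saturated Borel model. We do not decide whether every countable stable theory itself has one.
\end{abstract}

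\maketitle

\tableofcontents

\section{Introduction}

A countable stable theory has a saturated model of size continuum. The usual construction takes $\cont$ steps and makes a choice at each, so it gives no description of the model. Friedman's Borel model theory (see \cite{St, MN}) asks which models can be placed on the reals so that all definable relations are Borel. For example, every countable theory with infinite models has an uncountable Borel model, generated by indiscernibles indexed by the reals. The existence of Borel models with saturation properties was discussed in \cite{Si}. Two obstacles are known.

\begin{fact}\label{obstacles}
Let $T$ be a countable complete theory.
\begin{enumerate}
\item \cite{HMS} A Borel linear order has no increasing $\omega_1$-sequence. Hence if $T$ defines an infinite linear order, then it has no $\aleph_1$-saturated Borel model.
\item \cite{Ma} Assume that $T$ is stable. Then $T$ has an $\aleph_1$-saturated model which, in some countable expansion, is algebraic over an indiscernible sequence if and only if $T$ is $\omega$-stable.
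\end{enumerate}
\end{fact}

Moreover, it is consistent that no unstable theory has a saturated model of size continuum (Lemma \ref{unstable}). So the most one can hope for in ZFC is a positive answer to the following question, and by Fact \ref{obstacles}(2) indiscernibles will not provide it.

\begin{question}\label{main-q}
Does every countable stable theory have a saturated Borel model?
\end{question}

We prove two existence theorems. The first applies to classical and to continuous theories. Its hypothesis (Definition \ref{admissible}) says roughly that an independent union of sets over which all types are stationary is again such a set.

\medskip
\textbf{Theorem \ref{main-thm}.} A countable stable theory with an admissible class has a saturated Borel model. If the theory is classical, the model can be taken to be injective.

\medskip
\textbf{Theorem \ref{scf-thm}.} Every separably closed field of positive characteristic is elementarily equivalent to a saturated injective Borel model. This model is a Borel subfield of a Polish field.
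\medskip

Write $T^R$ for the Keisler randomization of $T$, the continuous theory of random elements of models of $T$.

\begin{cor}[Main Corollary]\label{main-cor}
The following complete theories have saturated Borel models.
\begin{enumerate}
\item\label{c-rand} $T^R$, for every countable stable $T$.
\item\label{c-stat} Every countable stable theory in which all types over all sets are stationary.
\item\label{c-mod} The theory of any infinite module over a countable ring.
\item\label{c-mon} Every countable monadically stable theory.
\item\label{c-ss} The Shelah--Spencer theory $T_\alpha$, for irrational $\alpha\in(0,1)$.
\item\label{c-scf} The theory of any separably closed field of positive characteristic.
\end{enumerate}
In (\ref{c-mod})--(\ref{c-scf}) the model can be taken to be injective.
\end{cor}

\begin{cor}\label{char-cor}
Assume $\aleph_1<\cont<2^{\aleph_1}$. A countable complete theory $T$ is stable if and only if $T^R$ has a saturated Borel model.
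\end{cor}

\begin{remark}
These results fall short of a full answer to Question \ref{main-q}. They answer it for all stable theories after randomization, and for the listed classes without randomization. The remaining difficulty is described in Section \ref{future}.
\end{remark}

Standard examples of stable theories that are not superstable are covered: the group $\mathbb{Z}^{(\omega)}$, imperfect separably closed fields, and $T_\alpha$. We know of no published general existence theorem for saturated Borel models that applies to such theories.

The closest earlier constructions are not Borel. Independent systems of models go back to Shelah \cite[XII.2]{Sh}. Cohen and Shelah \cite{CS} represent models of stable theories by means of infinitary functions, and Halevi, Kaplan and Shelah \cite{HKS} use this to present saturated models as infinitary Ehrenfeucht--Mostowski models. We take from these works the idea of placing a new independent piece above each countable set of old pieces. Done by recursion, this yields pieces coded by well-founded trees, and the set of such codes is not Borel.

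We therefore allow ill-founded codes. In place of well-foundedness we require that the $\phi$-definition of a tuple over a downward closed set of pieces depend \emph{continuously} on that set. This condition is Borel, and it is strong enough for independent amalgamation (Lemma \ref{global}). The main point is that once it holds inside each piece, it holds for every tuple of the monster model (Lemma \ref{continuity}). Hence new pieces can always be added.

The reader should know basic stability theory \cite{Pi, BU} and basic descriptive set theory \cite{Ke}. Hypothesis \ref{hyp} is in force in Sections \ref{systems} and \ref{saturation} only.

\section{Preliminaries}

\subsection{Conventions}

Theories are complete, countable, one-sorted, and either classical or continuous. Their models are infinite, respectively non-compact. Classical formulas are viewed as $\{0,1\}$-valued. In the continuous case, ``formula'' refers to a fixed countable dense set of formulas closed under renaming variables.

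We work in a monster model $\sea$ in which sets of size $\cont$ are small. A \emph{premodel} is a dense subset of an elementary submodel. In the classical case it is just an elementary submodel. A function is \emph{definable over $B$} if it is a uniform limit of formulas with parameters in $B$, and $\|\cdot\|$ is the supremum norm. The space of types of $\omega$-tuples is $S_\omega(T)$. By the Tarski--Vaught test, the types of enumerations of premodels form a Borel subset of it.

For stable $T$ we write $A\nf{C}B$ for nonforking, and we use its usual calculus freely. In particular we use:

\begin{fact}[see \cite{Pi, BU}]\label{forking}
Let $T$ be stable.
\begin{enumerate}
\item Types over premodels are stationary, and so are Lascar strong types.
\item If $\tp(a/B)$ is stationary and $N\supseteq B$ is a premodel, then $a\nf{B}N$ if and only if $\tp(a/N)$ is definable over $B$.
\item\label{directed} If $C_i\subseteq B_i$ are increasing directed families and $A\nf{C_i}B_i$ for all $i$, then $A\nf{\bigcup_i C_i}\bigcup_i B_i$.
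\end{enumerate}
\end{fact}

\subsection{Borel models}

\begin{defin}
A \emph{Borel model} of $T$ is a model $M$ with a surjection $\pi$ from a standard Borel space onto $M$ such that $\bar u\mapsto\phi^M(\pi\bar u)$ is Borel for every formula $\phi$. It is \emph{injective} if $\pi$ is a bijection. It is \emph{saturated} if $M$ is $\cont$-saturated and has cardinality (density character) $\cont$.
\end{defin}

We will use that a function between standard Borel spaces with analytic graph is Borel \cite[14.12]{Ke}.

\subsection{Admissible classes}

\begin{defin}\label{admissible}
Let $T$ be stable. A class $\K$ of small subsets of $\sea$ is \emph{admissible} if:
\begin{enumerate}
\item $\K$ is invariant under automorphisms, contains all premodels, and is closed under directed unions.
\item Every type over a member of $\K$ is stationary.
\item\label{adm-union} If $A,B,C\in\K$, $C\subseteq A\cap B$ and $A\nf{C}B$, then $A\cup B\in\K$.
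\item\label{adm-borel} The types of $\omega$-tuples with range in $\K$ form a Borel subset of $S_\omega(T)$.
\end{enumerate}
\end{defin}

\subsection{Definitions of types}

In this subsection $T$ is stable and $\K$ is admissible.

\begin{notation}
For $B\in\K$, a finite tuple $a$ and a formula $\phi(u;v)$, let $\df_\phi(a/B)$ be the $\phi$-definition of the global nonforking extension of $\tp(a/B)$. Thus $\df_\phi(a/B)$ is definable over $B$, and its value at $e$ is $\phi(a;e)$ whenever $a\nf{B}e$.
\end{notation}

For $B\subseteq B'$ in $\K$, we have $a\nf{B}B'$ if and only if $\df_\phi(a/B)=\df_\phi(a/B')$ for all $\phi$. The next lemma computes definitions over a small base from definitions over a large one.

\begin{lem}\label{projection}
Let $B\subseteq B'$ be in $\K$. Let $a$ be a finite tuple and let $b,c$ be finite tuples from $B'$. If $\phi(u,u',v)$ and $\delta(w,u',v)$ satisfy
\[
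\|\df_{\phi(u;u'v)}(a/B')-\delta(c,\cdot,\cdot)\|\le\varepsilon,
\]
then
\[
\|\df_{\phi(uu';v)}(ab/B)-\df_{\delta(wu';v)}(cb/B)\|\le\varepsilon.
\]
\end{lem}
\begin{proof}
Both functions in the conclusion are invariant over $B$. So it suffices to compare them at a tuple $e$ with $e\nf{B}aB'$. Their values there are $\phi(a,b,e)$ and $\delta(c,b,e)$. Since $a\nf{B'}be$, the first of these is the value of $\df_{\phi(u;u'v)}(a/B')$ at $(b,e)$.
\end{proof}

\begin{lem}\label{limit}
If $B$ is the union of a directed family of sets $B_i\in\K$, then $\df_\phi(a/B_i)$ converges uniformly to $\df_\phi(a/B)$.
\end{lem}
\begin{proof}
Choose $\delta(c,\cdot)$ within $\varepsilon$ of $\df_\phi(a/B)$, with $c$ from $B$. Once $B_i$ contains $c$, we have $\df_\delta(c/B_i)=\delta(c,\cdot)$. Apply Lemma \ref{projection} with $b$ empty.
\end{proof}

\begin{lem}\label{borel-lem}
Let $a$ range over finite tuples and $B,B'$ over countable sets enumerated by $\omega$-tuples.
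\begin{enumerate}
\item For $B\in\K$ and $B\subseteq B'$, the condition $a\nf{B}B'$ is analytic in $\tp(aBB')$.
\item For $B,B'\in\K$, the number $\|\df_\phi(a/B)-\df_\phi(a/B')\|$ is a Borel function of $\tp(aBB')$.
\end{enumerate}
\end{lem}
\begin{proof}
For a countable premodel $N\supseteq B$, ``$\tp(a/N)$ is definable over $B$'' is a Borel condition on $\tp(aBN)$. The condition in (1) says that it holds for some countable premodel $N\supseteq B'$.

For (2), choose a countable premodel $N\supseteq B\cup B'$ and tuples $a_1\equiv_B a$ and $a_2\equiv_{B'}a$ whose types over $N$ are definable over $B$ and $B'$ respectively. For every such choice, the number in question is $\sup_{e\in N}|\phi(a_1;e)-\phi(a_2;e)|$. So the function has an analytic graph.
\end{proof}

\section{Independent systems without well-foundedness}\label{systems}

\begin{hypothesis}\label{hyp}
$T$ is a countable stable theory and $\K$ is an admissible class for $T$.
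\end{hypothesis}

Let $Z$ be the Cantor space. Fix a point $0\in Z$, and let $t_0\in S_\omega(T)$ be the type of an enumeration of a premodel. Fix a Borel bijection between $Z\setminus\{0\}$ and
\[
Z^\omega\times S_\omega(T)\times(\omega^\omega)^\omega\times 2^\omega .
\]
Thus each $x\ne0$ has \emph{children} $\ch_n(x)\in Z$, a type $t_x$, maps $j_{x,n}:\omega\to\omega$, and a \emph{tag}. Every choice of these data occurs. The point $0$ has no children.

\begin{notation}
For $s\subseteq Z$, let $\dn s$ be the closure of $s$ under taking children, and let $\dn x:=\dn\{x\}$. A \emph{down-set} is a set that contains $0$ and is closed under taking children. It is \emph{finitely generated} if it equals $\dn s$ for some finite $s$.
\end{notation}

The set $\dn x$ is countable and is enumerated by Borel functions of $x$. It may contain infinite descending chains.

\begin{defin}
A \emph{presentation} of a down-set $P$ is a family $(b_y)_{y\in P}$ of $\omega$-tuples from $\sea$ such that $b_y$ realizes $t_y$ and, for $y\neq 0$,
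\[
b_{\ch_n(y)}=b_y\circ j_{y,n}\quad\text{for all } n<\omega.
\]
Given a presentation, $B_y$ denotes the range of $b_y$, and $B_A:=\bigcup_{y\in A}B_y$.
\end{defin}

A presentation of $\dn x$ is determined by $b_x$. So it is unique up to an automorphism of $\sea$, if it exists. Note that $B_{\dn x}=B_x$.

\begin{defin}\label{node}
Let $X$ be the set of $x\in Z$ satisfying the following conditions. We call its elements \emph{nodes}.
\begin{enumerate}
\item[(N1)] For all $y\in\dn x$, we have $0\in\dn y$, and $y\notin\dn z$ for each child $z$ of $y$.
\item[(N2)] $\dn x$ has a presentation, and in it each $B_y$ is a premodel.
\item[(N3)] $B_A\in\K$ for every finitely generated down-set $A\subseteq\dn x$.
\item[(N4)] For every $y\in\dn x$, finite tuple $a$ from $B_y$, formula $\phi$ and rational $\varepsilon>0$, there is a finite $F\subseteq\dn y$ such that
\[
\|\df_\phi(a/B_A)-\df_\phi(a/B_{A'})\|\le\varepsilon
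\]
for all finitely generated down-sets $A,A'\subseteq\dn x$ with $A\cap F=A'\cap F$.
\end{enumerate}
\end{defin}

\begin{lem}
$X$ is a Borel down-set, partially ordered by the relation $y\in\dn x$.
\end{lem}
\begin{proof}
The conditions hold for $0$, and they pass from $x$ to each member of $\dn x$. Antisymmetry follows from (N1), which is a Borel condition.

Composing the maps $j$ along a path from $x$ to $y$ gives a subtuple of the variables of $t_x$. A presentation exists exactly when $t_x$ restricts to $t_y$ on each such subtuple, and $t_x$ says that any two subtuples leading to the same $y$ are equal. So (N2) is Borel. The quantifiers in (N3) and (N4) range over countable sets. Now use Definition \ref{admissible}(\ref{adm-borel}) and Lemma \ref{borel-lem}(2).
\end{proof}

\begin{defin}
A \emph{realization} of a down-set $P\subseteq X$ is a presentation of $P$ such that
\begin{equation}\label{indep}
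B_y\nf{B_{A\cap\dn y}}B_A
\end{equation}
for all $y\in P$ and all finitely generated down-sets $A\subseteq P$.
\end{defin}

The restriction of a realization to a smaller down-set is a realization. By Fact \ref{forking}(\ref{directed}), a realization satisfies (\ref{indep}) for all down-sets $A\subseteq P$.

\begin{lem}\label{pairs}
In a realization of $P$, we have $B_{A'}\nf{B_{A\cap A'}}B_A$ for all down-sets $A,A'\subseteq P$.
\end{lem}
\begin{proof}
Let $C:=A\cap A'$. By finite character, it suffices to prove $B_{\dn s}\nf{B_C}B_A$ for finite $s\subseteq A'$. We use induction on $|s|$, the empty case being trivial. Let $E:=\dn s$ and $y\in A'$. Apply (\ref{indep}) to $y$ and $A\cup E$. Since $(A\cup E)\cap\dn y\subseteq C\cup E$, we get $B_y\nf{B_CB_E}B_A$. Together with $B_E\nf{B_C}B_A$, this gives $B_EB_y\nf{B_C}B_A$.
\end{proof}

\begin{lem}\label{single}
Let $x\in X$ and fix a presentation of $\dn x$. Then (N3) and (N4) hold for arbitrary down-sets $A,A'\subseteq\dn x$, and the presentation is a realization.
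\end{lem}
\begin{proof}
A down-set $A$ is the directed union of its finitely generated down-sets. This gives (N3). All sufficiently large ones have the same intersection with $F$ as $A$ does, so Lemma \ref{limit} gives (N4).

Now let $a$ be a finite tuple from $B_y$. The down-sets $A$ and $A\cap\dn y$ have the same intersection with every $F\subseteq\dn y$. Hence $\df_\phi(a/B_A)=\df_\phi(a/B_{A\cap\dn y})$ for all $\phi$. This is (\ref{indep}).
\end{proof}

\begin{lem}\label{global}
Every down-set $P\subseteq X$ has a realization, and it is unique up to an automorphism of $\sea$. In it, $B_A\in\K$ for every down-set $A\subseteq P$.
\end{lem}
\begin{proof}
The inductions below are on the number of generators of $P$, and not along the order of $X$. In each induction step we write $P=P_1\cup P_2$, where $P_1$ has fewer generators and $P_2=\dn x$. We put $C:=P_1\cap P_2$. The down-set $C$ need not be finitely generated, but $B_C\in\K$ by Lemma \ref{single}, because $C\subseteq\dn x$.

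\underline{Uniqueness}: We may assume that $P$ is finitely generated. The case of one generator is the uniqueness of presentations. By induction, we may assume that two given realizations $b,b'$ agree on $P_1$. Their restrictions to $\dn x$ are conjugate and agree on $C$, so $b_x\equiv_{B_C}b'_x$. Both tuples are independent from $B_{P_1}$ over $B_C$. By stationarity they are conjugate over $B_{P_1}$.

\underline{Existence}: First let $P$ be finitely generated. The case of one generator is Lemma \ref{single}. Take realizations of $P_1$ and $P_2$. By uniqueness, applied to $C$, we may assume that they agree on $C$. By extension, we may also assume that $B_{P_2}\nf{B_C}B_{P_1}$. We check (\ref{indep}) for their union.

Let $A\subseteq P$ be a down-set and let $A_i:=A\cap P_i$. Lemma \ref{pairs}, applied in $P_2$, gives $B_{A_2}\nf{B_{A\cap C}}B_C$. We also have $B_{A_2}\nf{B_C}B_{P_1}$. Transitivity and base monotonicity yield
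\[
B_{A_2}\nf{B_{A_1}}B_{P_1}.
\]
So for $y\in P_1$ we have $B_y\nf{B_{A_1}}B_A$. As $B_y\nf{B_{A\cap\dn y}}B_{A_1}$ holds in $P_1$, transitivity gives (\ref{indep}). The case $y\in P_2$ is symmetric.

For general $P$, the types of the realizations of its finitely generated down-sets cohere, by uniqueness. Realize their union.

\underline{Membership in $\K$}: For finitely generated down-sets, use induction and apply Definition \ref{admissible}(\ref{adm-union}) to $B_{P_1}$, $B_{P_2}$ and $B_C$. For the others, take directed unions.
\end{proof}

\section{Continuity implies saturation}\label{saturation}

We keep Hypothesis \ref{hyp} and fix a realization $(b_x)_{x\in X}$ of $X$. The down-sets contained in $X$ form a closed, hence compact, subspace of the product $2^X$.

\begin{defin}
A finite tuple $a$ from $\sea$ is \emph{continuous} if, for every $\phi$, the map $A\mapsto\df_\phi(a/B_A)$ on this space is continuous for the supremum norm.
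\end{defin}

By compactness, this means that for all $\phi$ and $\varepsilon>0$ there is a finite $F\subseteq X$ such that $A\cap F$ determines $\df_\phi(a/B_A)$ up to $\varepsilon$.

\begin{lem}\label{continuity}
Every finite tuple from $\sea$ is continuous.
\end{lem}
\begin{proof}
\underline{Tuples from one $B_y$}: By (\ref{indep}), $\df_\phi(a/B_A)=\df_\phi(a/B_{A\cap\dn y})$. Apply Lemma \ref{single} to $y$.

\underline{Tuples from $B_X$}: We use induction on the number of nodes needed to cover the tuple. Let $E$ be a finitely generated down-set such that all tuples from $B_E$ are continuous. Let $a$ be from $B_y$ and $b$ from $B_E$. We show that $ab$ is continuous.

Fix $\phi(u,u',v)$, a down-set $A_0$ and $\varepsilon>0$. Choose a formula $\delta$ and tuples $c$ from $B_E$ and $m$ from $B_{A_0}$ such that
\begin{equation}\label{approx}
\|\df_{\phi(u;u'v)}(a/B_{A\cup E})-\delta(c,m,\cdot,\cdot)\|<\varepsilon
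\end{equation}
holds for $A=A_0$. Since $a$ is continuous, (\ref{approx}) holds for all $A$ in a neighborhood of $A_0$. Shrink the neighborhood so that $m$ is from $B_A$ throughout. For $A$ in this neighborhood, Lemma \ref{projection} applied to $B_A\subseteq B_{A\cup E}$ shows that $\df_{\phi(uu';v)}(ab/B_A)$ is within $\varepsilon$ of $\df_\delta(cmb/B_A)$.

Because $m$ lies in the base, the latter function is
\[
e\mapsto\df_{\delta'}(cb/B_A)(m,e),
\]
where $\delta'$ is $\delta$ with the variables for $m$ moved to the parameter side. This depends continuously on $A$, since $cb$ is from $B_E$. Thus the oscillation of $A\mapsto\df_\phi(ab/B_A)$ at $A_0$ is at most $2\varepsilon$. As $\varepsilon$ and $A_0$ were arbitrary, $ab$ is continuous.

\underline{Arbitrary tuples}: Choose $\delta(c,\cdot)$ within $\varepsilon$ of $\df_\phi(a/B_X)$, with $c$ from $B_X$. By Lemma \ref{projection}, $\df_\phi(a/B_A)$ is within $\varepsilon$ of $\df_\delta(c/B_A)$ for every $A$. So $A\mapsto\df_\phi(a/B_A)$ is a uniform limit of continuous maps.
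\end{proof}

\begin{lem}\label{upper}
Let $E\subseteq X$ be a countable down-set. Let $b$ be an $\omega$-tuple enumerating a premodel $N\supseteq B_E$, and let $\tau\in2^\omega$. Then there is a node $x\notin E$ with tag $\tau$ such that $\dn x=E\cup\{x\}$ and $b_x\equiv_{B_E}b$.
\end{lem}
\begin{proof}
Let $x\in Z$ have the following data. Its children enumerate $E$, its type is $\tp(b)$, its tag is $\tau$, and its maps satisfy $b\circ j_{x,n}=b_{\ch_n(x)}$. If $x$ were in $E$, it would be a node that is its own child. So $x\notin E$, and (N1) follows.

The family $(b_y)_{y\in E}$ together with $b$ is a presentation of $\dn x$, which gives (N2). A down-set contained in $\dn x$ is either $\dn x$ itself or a subset of $E$. So (N3) follows from Lemma \ref{global}.

We check (N4) in this presentation. First let $y\in E$ and let $a$ be from $B_y$. For every down-set $A\subseteq\dn x$ we have
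\[
\df_\phi(a/B_A)=\df_\phi(a/B_{A\cap\dn y}).
\]
For $A\subseteq E$ this is (\ref{indep}), and for $A=\dn x$ both sides equal $\phi(a;\cdot)$. So the set $F$ given by Lemma \ref{single} for $y$ works. Next let $y=x$ and let $a$ be from $N$. Lemma \ref{continuity} gives a finite $F_0\subseteq X$ for $a$, $\phi$ and $\varepsilon$. Then $F:=(F_0\cap E)\cup\{x\}$ works.

Hence $x\in X$. We now have two presentations of $\dn x$ that agree on $E$, so $b_x\equiv_{B_E}b$.
\end{proof}

\begin{lem}\label{saturated}
$M:=B_X$ is a $\cont$-saturated elementary submodel of $\sea$, of density character $\cont$.
\end{lem}
\begin{proof}
By Lemma \ref{upper}, $M$ is a directed union of premodels, so it is a premodel. A Cauchy sequence from $M$ lies in $B_E$ for some countable down-set $E$. Applying Lemma \ref{upper} with $N$ containing its limit shows that the limit is in $M$. Hence $M\preceq\sea$.

Let $q$ be a type over a subset of $M$ of size less than $\cont$. Extending $q$, we may assume that its domain is $B_A$ for a down-set $A$ of size less than $\cont$. Choose a countable down-set $E\subseteq A$ such that $q$ does not fork over $B_E$. Apply Lemma \ref{upper} with $N$ containing a realization of $q\rest B_E$, and with a tag that no member of $A$ has.

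The resulting node $x$ satisfies $A\cap\dn x=E$. So $B_x\nf{B_E}B_A$, and $B_x$ contains a realization of $q\rest B_E$. By stationarity, this realization satisfies $q$.

Finally, $|M|\le\cont$, and a non-compact $\cont$-saturated model has density character at least $\cont$.
\end{proof}

\begin{lem}\label{types-borel}
For each $k$, the map $(x_1,\dots,x_k)\mapsto\tp(b_{x_1},\dots,b_{x_k})$ is Borel on $X^k$.
\end{lem}
\begin{proof}
Enumerate $\dn\{x_1,\dots,x_k\}$ by Borel functions $y_0,y_1,\dots$ of $\bar x$. Consider the pairs $(\bar x,r)$ such that $r$ is the type of $(b'_{y_i})_{i<\omega}$ for some realization $b'$ of this down-set. Being a presentation is a Borel condition on $(\bar x,r)$. By Lemmas \ref{single} and \ref{borel-lem}(1), each of the countably many instances of (\ref{indep}) is analytic. So the set of pairs is analytic. By Lemma \ref{global}, it is the graph of a function, which is therefore Borel.
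\end{proof}

\begin{thm}\label{main-thm}
Let $T$ be a countable stable theory with an admissible class. Then $T$ has a saturated Borel model. If $T$ is classical, the model can be taken to be injective.
\end{thm}
\begin{proof}
By Lemmas \ref{saturated} and \ref{types-borel}, the map $(x,n)\mapsto b_x(n)$ from $X\times\omega$ onto $M$ makes $M$ a saturated Borel model. Now assume that $T$ is classical.

\underline{Claim}: For each $e\in M$ there is a least down-set $A_e$ with $e\in\dcl(B_{A_e})$, and it is finitely generated.

\underline{Proof of Claim}: Let $\mathcal{F}$ be the family of down-sets $A$ with $e\in\dcl(B_A)$. It contains $X$. By stationarity, $A\in\mathcal{F}$ if and only if $e\in\acl(B_A)$. So $\mathcal{F}$ is closed under finite intersections, by Lemma \ref{pairs}.

Moreover, $A\in\mathcal{F}$ if and only if the definition of $u=v$ for $\tp(e/B_A)$ is satisfiable. By Lemma \ref{continuity}, this depends only on $A\cap F$ for some finite $F$, and we may assume $0\in F$. Thus $A\in\mathcal{F}$ implies $\dn(A\cap F)\in\mathcal{F}$. There are only finitely many down-sets of the latter form. Their intersection is the least member $A_e$ of $\mathcal{F}$, and $A_e=\dn(A_e\cap F)$ by minimality. $\dagger_{\text{Claim}}$

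Fix a Borel linear order on $Z$. A \emph{name} is a pair $(\bar x,n)$ as follows. The tuple $\bar x$ is a nonempty finite increasing tuple of nodes. The number $n$ codes a formula in one free variable, together with the positions of its parameters in the tuples $b_{x_i}$. This formula is required to have exactly one solution, called the \emph{value} of the name. By Lemma \ref{types-borel}, the set of names is Borel, and the type of the values of a tuple of names is a Borel function of that tuple.

Call $(\bar x,n)$ \emph{tight} if $\bar x$ is an antichain of nodes and no name $(\bar y,m)$ with $\dn\bar y\subsetneq\dn\bar x$ has the same value. This is Borel, since $\dn\bar x$ is countable. By the Claim, the tight names of $e$ are exactly its names $(\bar x,n)$ in which $\bar x$ lists the maximal elements of $A_e$. Keep the one with least $n$. The names kept form a Borel set, and taking values maps this set bijectively onto $M$.
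\end{proof}

\section{Separably closed fields}\label{fields}

The compositum of two independent separably closed fields is usually not separably closed, and its separable closure has many automorphisms. This defeats the uniqueness argument of Lemma \ref{global}. We remove the ambiguity by placing all the pieces in one Polish field. Transcendence bases and $p$-bases will take the place of (N4).

Fix a prime $p$ and $\nu\in\omega\cup\{\infty\}$. Let $\SCF_{p,\nu}$ be the theory of separably closed fields of characteristic $p$ and imperfection degree $\nu$.

\begin{fact}[see \cite{De, Sr}]\label{scf-fact}
The theory $\SCF_{p,\nu}$ is complete and stable. An extension of its models is elementary if and only if it is separable. Suppose $L_0\preceq L_1,L_2\preceq L$ are models, $L_1$ and $L_2$ are linearly disjoint over $L_0$, and $L$ is separable over $L_1L_2$. Then $L_1\nf{L_0}L_2$.
\end{fact}

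\begin{fact}[see {\cite[Chapter 2]{FJ}} and {\cite[\S26]{Mat}}]\label{algebra} \
\begin{enumerate}
\item A field extension is separable if and only if a $p$-basis of the smaller field stays $p$-independent. A $p$-basis of a field is also a $p$-basis of its separable closure.
\item\label{alg-2} Let $L_1,L_2$ be separable extensions of a separably closed field $L_0$, algebraically independent over $L_0$. Then they are regular extensions of $L_0$ and are linearly disjoint over it. If $Q_i$ is a $p$-basis of $L_i$ and $Q_0\subseteq Q_1\cap Q_2$, then $Q_1\cap Q_2=Q_0$, and $Q_1\cup Q_2$ is a $p$-basis of $L_1L_2$.
\end{enumerate}
\end{fact}

The last assertion holds because a $p$-basis is a basis of the module of differentials, and differentials take a tensor product of algebras to a pushout.

Let $\F$ be the completion of the algebraic closure of $\F_p((t))$. It is an algebraically closed Polish field without isolated points. By Mycielski's theorem \cite[19.1]{Ke}, it contains an algebraically independent Cantor set. Fix a Borel injection $(x,n)\mapsto\xi_{x,n}$ of $Z\times\omega$ into this set, and a Borel linear order on $\F$.

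We change the coding. Now each $x\in Z\setminus\{0\}$ codes children $\ch_n(x)$, a tag, a structure $M_x$ on $\omega$ in the language of rings, three subsets $M_x^-,I_x,P_x$ of $\omega$, and a map $h_x:M_x^-\to\F$. Again every choice of data occurs. The point $0$ has no children. For it we take a countable model $M_0$ of $\SCF_{p,\nu}$, its prime field $M_0^-$ with its embedding $h_0$, a transcendence basis $I_0$, and a $p$-basis $P_0$.

\begin{defin}
A point $x$ is \emph{well formed} if:
\begin{enumerate}
\item $M_x\models\SCF_{p,\nu}$, the set $M_x^-$ is a subfield, and $h_x$ is an embedding.
\item $I_x$ is a transcendence basis of $M_x$ over $M_x^-$.
\item $\Xi_x:=\{\xi_{x,n}:n\in I_x\}$ is algebraically independent over $h_x(M_x^-)$.
\end{enumerate}
\end{defin}

For such $x$, extend $h_x$ to an embedding $g_x:M_x\to\F$ as follows. First send each $n\in I_x$ to $\xi_{x,n}$. Then go through the remaining elements of $\omega$ in order, sending each to the least root of the image of its minimal polynomial over the field already embedded. The well formed points form a Borel set, and $x\mapsto g_x$ is Borel on it.

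Put $K_x:=g_x(M_x)$ and $Q_x:=g_x(P_x)$. For a set $A$ of well formed points, let $\Xi_A$ and $Q_A$ be the corresponding unions. Let $K_A$ be the separable closure in $\F$ of the compositum of the fields $K_y$, $y\in A$.

\begin{defin}
Let $Y$ be the set of $x\in Z$ such that (N1) holds, all members of $\dn x$ are well formed, and for every $y\in\dn x$:
\begin{enumerate}
\item $K_z\subseteq K_y$ for all $z\in\dn y$.
\item $K_y$ is algebraic over $\F_p(\Xi_{\dn y})$.
\item The sets $Q_z$, $z\in\dn y$, are pairwise disjoint, and $Q_{\dn y}$ is a $p$-basis of $K_y$.
\end{enumerate}
\end{defin}

Then $Y$ is a Borel down-set. Put $K:=K_Y$.

\begin{lem}\label{field-system}
Let $A,A'\subseteq Y$ be down-sets. Then $\Xi_A$ is a transcendence basis of $K_A$ and $Q_A$ is a $p$-basis of $K_A$. Moreover $K\models\SCF_{p,\nu}$, $K_A\preceq K$, and $K_A\nf{K_{A\cap A'}}K_{A'}$.
\end{lem}
\begin{proof}
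The statement about $\Xi_A$ is immediate. Since $\Xi_A\cap\Xi_{A'}=\Xi_{A\cap A'}$, the fields $K_A$ and $K_{A'}$ are algebraically independent over $K_{A\cap A'}$.

Also $K_A=K_A^p(Q_A)$, because $K_y=K_y^p(Q_{\dn y})$ for each $y\in A$. So only $p$-independence is in question. If $A\subseteq\dn x$ for some $x\in Y$, then $Q_A$ is $p$-independent in $K_x$, and hence in the subfield $K_A$.

For finitely generated $A$, use induction on the number of generators. Write $A=A_1\cup\dn x$ and $C:=A_1\cap\dn x$. By the previous case and the induction hypothesis, $Q_C$, $Q_{A_1}$ and $Q_{\dn x}$ are $p$-bases of $K_C$, $K_{A_1}$ and $K_x$. So $K_{A_1}$ and $K_x$ are separable over $K_C$, and Fact \ref{algebra} shows that $Q_A$ is a $p$-basis of $K_A$. The general case follows by taking directed unions.

If $\nu$ is finite, then $Q_y$ is empty for $y\ne0$. If $\nu=\infty$, then $Q_0$ is infinite. In both cases each $K_A$ is a model of $\SCF_{p,\nu}$. As $Q_A\subseteq Q_Y$, we have $K_A\preceq K$.

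Finally, by Fact \ref{algebra}(\ref{alg-2}), the fields $K_A$ and $K_{A'}$ are linearly disjoint over $K_{A\cap A'}$, and $Q_{A\cup A'}$ is a $p$-basis of their compositum. So $K$ is separable over the compositum, and Fact \ref{scf-fact} gives the independence.
\end{proof}

\begin{thm}\label{scf-thm}
For all $p$ and $\nu$, the theory $\SCF_{p,\nu}$ has a saturated injective Borel model which is a Borel subfield of $\F$.
\end{thm}
\begin{proof}
\underline{$K$ is saturated}: Let $q$ be a type over $K_A$, where $A$ is a down-set of size less than $\cont$. Choose a countable down-set $E\subseteq A$ such that $q$ does not fork over $K_E$. Let $N\succeq K_E$ be countable and realize $q\rest K_E$.

Take $x\in Z$ with the following data. Its children enumerate $E$, and its tag differs from all tags in $A$. The structure $M_x$ is a copy of $N$, the set $M_x^-$ is the copy of $K_E$, and $h_x$ identifies $M_x^-$ with $K_E$. The set $I_x$ is a transcendence basis of $M_x$ over $M_x^-$. The set $P_x$ completes the copy of $Q_E$ to a $p$-basis of $M_x$.

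Since $x\notin E$, the set $\Xi_x$ is algebraically independent over $K_E$. So $x$ is well formed, and by Lemma \ref{field-system} it is in $Y$. Now $K_x\preceq K$ is isomorphic to $N$ over $K_E$, and $K_x\nf{K_E}K_A$ because $A\cap\dn x=E$. By stationarity, $q$ is realized in $K_x$. Every subset of $K$ of size less than $\cont$ lies in such a $K_A$, so $K$ is $\cont$-saturated. Its size is therefore $\cont$.

\underline{$K$ is Borel}: If $u\in\F$ is algebraic over the set of all $\xi_{x,n}$, then there is a least finite set of them over which it is algebraic. The set of such $u$ is thus an injective projection of a Borel set. So it is Borel, and the least finite set is a Borel function of $u$. Let $s(u)$ consist of $0$ and the first indices $x$ occurring in that set. We claim that
\[
u\in K\iff s(u)\subseteq Y\text{ and }u\in K_{\dn s(u)}.
\]
Indeed, if $u\in K$, then the least finite set lies in $\Xi_Y$. So $s(u)\subseteq Y$, and $u$ is algebraic over the elementary subfield $K_{\dn s(u)}$ of $K$, hence belongs to it. The converse is clear. The condition on the right is Borel.

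\underline{Definable relations are Borel}: We have $K\models\phi(\bar u)$ if and only if there is a finite nonempty $s\subseteq Y$ such that $\bar u$ lies in $K_{\dn s}$ and $K_{\dn s}\models\phi(\bar u)$. The countable field $K_{\dn s}$ is enumerated by Borel functions of $s$, so this condition is analytic. The same holds for $\neg\phi$.
\end{proof}

\section{Proof of the main corollary}

We first give a convenient source of admissible classes.

\begin{lem}\label{dcl-models}
Let $T$ be a classical stable theory. Assume that $\dcl(M_1M_2)\preceq\sea$ whenever $M_0\preceq M_1,M_2\preceq\sea$ and $M_1\nf{M_0}M_2$. Then $\{A:\dcl(A)\preceq\sea\}$ is admissible.
\end{lem}
\begin{proof}
Definable closure commutes with directed unions and does not affect independence or stationarity. This gives the first three clauses of Definition \ref{admissible}. The set $\dcl(A)$ is a model exactly when every consistent formula over $A$ has a solution definable over $A$. This gives the fourth.
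\end{proof}

We also need three published results. We regard $T^R$ as a theory in the sort of random elements, in which the sort of events is interpretable.

\begin{fact}\label{rand}
Let $T$ be a countable complete classical theory.
\begin{enumerate}
\item \cite{BK} $T^R$ is a countable complete continuous theory. It is stable if and only if $T$ is stable.
\item \cite[\S5]{BY} In $T^R$, tuples with the same type over a set have the same Lascar strong type over that set.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{BL}}]\label{fs}
Let $T$ be monadically NIP. Let $M$ be a model, let $a,b$ be finite tuples, and let $c$ be an element. If $\tp(b/Ma)$ is finitely satisfiable in $M$, then so is one of $\tp(b/Mac)$ and $\tp(bc/Ma)$.
\end{fact}

\begin{fact}[\cite{BShi, BSh}; see also \cite{La}]\label{ss}
Let $\alpha\in(0,1)$ be irrational. The almost sure theory $T_\alpha$ of the random graph with edge probability $n^{-\alpha}$ is complete and stable. Types over algebraically closed sets are stationary. If $A$ and $B$ are algebraically closed and independent over $A\cap B$, then $A\cup B$ is algebraically closed.
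\end{fact}

\begin{proof}[Proof of Corollary \ref{main-cor}]
Item (\ref{c-scf}) is Theorem \ref{scf-thm}. For the other items, Theorem \ref{main-thm} reduces the task to finding an admissible class.

\underline{(\ref{c-stat})}: Take the class of all small sets.

\underline{(\ref{c-rand})}: By Facts \ref{rand} and \ref{forking}(1), this is a case of (\ref{c-stat}).

\underline{(\ref{c-ss})}: By Fact \ref{ss}, take the class of algebraically closed sets. Being algebraically closed is a Borel property of the type of an enumeration.

\underline{(\ref{c-mod})}: Theories of modules are stable, and we use Lemma \ref{dcl-models}. Let $M_1\nf{M_0}M_2$. Suppose that a positive primitive formula $\phi$ holds of $a+b$, with $a$ from $M_1$ and $b$ from $M_2$. Since $\tp(b/M_1)$ is finitely satisfiable in $M_0$, there is $m$ from $M_0$ with $\phi(a+m)$. Subtracting, we get $\phi(b-m)$. These two statements hold in $M_1$ and $M_2$ respectively, so $\phi(a+b)$ holds in $M_1+M_2$.

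Hence $M_1+M_2$ is pure in $\sea$. Its Baur--Monk invariants lie between those of $M_0$ and those of $\sea$, so it is a model of the theory. A pure embedding of elementarily equivalent modules is elementary \cite[Chapter 2]{Pr}. Thus $\dcl(M_1M_2)=M_1+M_2\preceq\sea$.

\underline{(\ref{c-mon})}: We use Lemma \ref{dcl-models} again, and show that $M_1\cup M_2$ passes the Tarski--Vaught test. Suppose that $\phi(c,a,b)$ holds, with $a$ from $M_1$ and $b$ from $M_2$. By Fact \ref{fs} and symmetry, we may assume that $b\nf{M_0}ac$. Let $\delta(u,v)$, a formula over $M_0$, be the $\phi$-definition of $\tp(b/M_0)$. Then $\delta(c,a)$ holds, so $\delta(c',a)$ holds for some $c'\in M_1$. Since $b\nf{M_0}M_1$, we get $\phi(c',a,b)$.
\end{proof}

For the converse direction we recall a standard argument.

\begin{lem}\label{unstable}
An $\aleph_2$-saturated model $M$ of an unstable theory, classical or continuous, has density character at least $2^{\aleph_1}$.
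\end{lem}
\begin{proof}
By instability and compactness, there are a formula $\phi$, reals $r<s$ and tuples $(e_\eta)_{\eta\in2^{<\omega_1}}$ with the following property. For each $\rho\in2^{\omega_1}$, the conditions
\[
\phi(u;e_{\rho\rest\alpha})\le r\ \text{ if }\rho(\alpha)=0,\qquad
\phi(u;e_{\rho\rest\alpha})\ge s\ \text{ if }\rho(\alpha)=1
\]
are jointly satisfiable. By recursion on $\eta$, copy these tuples into $M$, preserving the type of the sequence along each branch. By saturation, the conditions for each $\rho$ are realized in $M$. For distinct branches, the realizations give values of $\phi$ that differ by at least $s-r$ at the splitting point. By uniform continuity, the realizations are uniformly separated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char-cor}]
If $T$ is stable, use Corollary \ref{main-cor}(\ref{c-rand}). If $T$ is unstable, then so is $T^R$, by Fact \ref{rand}. A saturated Borel model of $T^R$ would be $\aleph_2$-saturated and of density character $\cont<2^{\aleph_1}$. This contradicts Lemma \ref{unstable}.
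\end{proof}

\section{Future work}\label{future}

Question \ref{main-q} remains open in general. For an arbitrary stable theory, the union of two independent models can have algebraic imaginaries that are not definable over it. The uniqueness in Lemma \ref{global} then fails, and one has to choose among nonforking extensions in a way that is both Borel and coherent. An admissible class rules out these choices, and randomization averages over them. For separably closed fields, the ambient field makes them for us. We do not know how to make them in general.

One natural test case is the following.

\begin{question}
Does the theory of nonabelian free groups have a saturated Borel model?
\end{question}

\end{document}
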